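\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\Z}{\mathbb Z}
\newcommand{\PP}{\mathbb P}
\newcommand{\EE}{\mathbb E}
\newcommand{\cC}{\mathcal C}
\newcommand{\cA}{\mathcal A}
\newcommand{\cT}{\mathcal T}
\newcommand{\df}{\operatorname{df}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem{definition}{Definition}

\title{Rarefaction of real curves with many components\\ for arbitrary variances}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\centerline{\textbf{Abstract}}
Consider a real plane curve of degree $d$ whose coefficients are independent centered Gaussian variables. We prove that, whatever the variances, its number of real components misses Harnack's bound by a fixed proportion, outside an event of probability at most $C\exp(-cd^{1/11})$. All the constants are absolute. On the other hand, for suitable variances the curve is maximal with probability at least $2^{-d}$.

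\section*{Introduction}

Let $\Delta$ be the triangle with vertices $(0,0)$, $(d,0)$, $(0,d)$ and let $\cA=\Delta\cap\Z^2$. A family $\sigma=(\sigma_a)_{a\in\cA}$ of positive numbers defines a random polynomial
$$f(x)=\sum_{a\in\cA}\xi_a\sigma_ax^a,\qquad x=(x_1,x_2),$$
where the $\xi_a$ are independent standard real Gaussian variables. We write $\mu_\sigma$ for its law and $\cC_f\subset\C P^2$ for its zero locus. This curve is almost surely smooth, of genus $g=(d-1)(d-2)/2$. By Harnack's theorem \cite{Ha}, its \emph{deficiency}
$$\df(f)=g+1-b_0(\R\cC_f)$$
is nonnegative, and it vanishes for some curves of each degree, called maximal. For $\varepsilon\ge0$, we set
$$\mathcal M_d^\varepsilon=\{f\ |\ \cC_f\text{ is smooth and }\df(f)\le\varepsilon d^2\}.$$

\subsection{Real plane curves}

Gayet and Welschinger \cite{GW} proved that maximal curves on a real projective surface are exponentially rare for the Gaussian measure attached to a positively curved Hermitian metric. Diatta and Lerario \cite{DL}, for the Kostlan measure, and Ancona \cite{An}, for any positive metric, extended the rarefaction to all dimensions and to hypersurfaces within a fixed proportion of maximality. In these works the metric is fixed while the degree grows, and the constants depend on it.

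One may wonder whether the rarity is an effect of this choice of measure. In one variable it is: with $\sigma_j=t^{j^2}$, all the roots are real with a probability that tends to one as $t\to0$. In two variables, Viro's patchworking \cite{Vi} produces maximal curves from coefficients of this very kind. Lerario and Stecconi \cite[\S3.3]{LS} discuss changing the measure in order to increase the expected number of ovals, and doubt that maximal curves can be reached in this way. Our main result confirms their doubt for all Gaussian measures with independent coefficients.

\begin{theorem}\label{main}
There exist absolute constants $\varepsilon,c,C>0$ such that for every $d\ge1$ and every family $\sigma$,
$$\mu_\sigma(\mathcal M_d^\varepsilon)\le C\exp(-cd^{1/11}).$$
\end{theorem}

Nothing is assumed on $\sigma$. The theorem applies to the Kac and Kostlan polynomials, to nearly sparse polynomials, to patchworks with random signs, and to models which mix these behaviours on different parts of $\Delta$. The closest results we know that are uniform in the variances bound the expected number of real solutions of fewnomial systems \cite{BET,ETT}.

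We do not reach the best exponent, and for the Kostlan measure \cite{DL} gives a faster decay. The next theorem shows that no uniform bound can improve on the exponential rate of \cite{GW}.

\begin{theorem}\label{example}
For every $d\ge3$ there exists a family $\sigma$ such that $\mu_\sigma(\mathcal M_d^0)\ge2^{-d}$.
\end{theorem}

\subsection{Other ensembles}

The uniformity in Theorem \ref{main} has the following consequences.

\begin{corollary}\label{cor}
The bound of Theorem \ref{main} holds in the following cases.
\begin{enumerate}
\item The measure is the Gaussian measure of an $L^2$ scalar product on the real sections of $\mathcal O_{\C P^2}(d)$, for any Hermitian metric and volume form invariant under the compact torus. These may depend on $d$, and the curvature need not be positive.
\item The coefficients are independent, and each law is a mixture of nondegenerate centered Gaussian laws, for instance a Cauchy, Laplace or Student law of any scale.
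\end{enumerate}
In all these cases, $\EE\,b_0(\R\cC_f)\le(1-\varepsilon)d^2/2$ once $d$ exceeds an absolute constant.
\end{corollary}

Indeed, in the first case the monomials are orthogonal, and in the second one we condition on the variances.

\subsection{Strategy of the proof of Theorem \ref{main}}

We bound the deficiency from below by finding many disjoint pieces of the complex curve, called defects, that a nearly maximal curve cannot contain in large numbers. The logarithm of the variance of $f(x)$ is a convex function of $(\log|x_1|,\log|x_2|)$. We cover the plane by windows adapted to this function, each of which sees a convex part of $\Delta$. When this part is large, $f$ is close with positive probability to a trinomial with a large Newton triangle, at many places away from the real locus. This creates defects. When most of the parts are small, $f$ is locally a patchwork with positive probability, and the random signs create defects.

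The difficulty in passing from the expectation to the tail is that one coefficient may affect most of the windows. We show that, unless many windows are very large, there are few such coefficients and few windows see two of them. We then condition on their values and use Gaussian concentration for the other ones. Very large windows are treated with a discriminant.

The combination of barriers with Gaussian concentration comes from Nazarov and Sodin \cite{NS}. The windows are a variant of Macbeath regions and cap coverings \cite{BL}. The obstruction given by the signs goes back to Haas \cite{Haas,BBR}. The discriminant step applies the logarithmic large deviation method of \cite{GW} to the critical points of a pencil, which were used to bound Betti numbers in \cite{GW2}.

\subsection{Description of the paper}

Sections \ref{s1} and \ref{s2} are deterministic. They deal with defects and with windows respectively. Section \ref{s3} produces defects in random curves. The theorems are proved in Section \ref{s4}, and Section \ref{s5} lists some open questions.

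Throughout, $K$ denotes a large absolute constant which may change from line to line, and $|S|$ is the area of a plane set $S$. The \emph{index} of a lattice triangle is twice its area.

\section{Local obstructions to maximality}\label{s1}

\subsection{Defects}

\begin{definition}
A defect of a smooth curve $\cC_f$ is a compact subsurface of $\cC_f\cap(\C^*)^2$ of one of the following kinds:
\begin{enumerate}
\item a torus with one hole, without real points;
\item a pair of pants without real points, whose three boundary circles are nonzero in $H_1((\C^*)^2;\Z)$;
\item a subsurface invariant under conjugation, containing two cycles $\alpha,\beta$ such that $\alpha\cdot(\beta+\bar\beta)$ is odd.
\end{enumerate}
\end{definition}

Recall that for a real curve of genus $g$ with $b_0\ge1$ real components, the map $\beta\mapsto\beta+\bar\beta$ has rank $g+1-b_0$ on the first homology group with coefficients in $\Z/2$, see \cite[\S4]{GH}. Its square is zero, so its rank is at most $g$ in all cases.

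\begin{lemma}\label{count}
A smooth curve $\cC_f$ of degree $d\ge2$ has at most $4\df(f)+6d$ disjoint defects.
\end{lemma}

\begin{proof}
For disjoint defects of the third kind, the matrix $\alpha_i\cdot(\beta_j+\bar\beta_j)$ is the identity modulo $2$. Hence there are at most $\df(f)$ of them.

Cut $\cC_f$ along its real locus. The resulting surface $\Sigma$ has at most two components, so its total genus is at most $\df(f)$. This bounds the number of defects of the first kind.

Now take $N$ disjoint defects of the second kind. Mark the points of $\Sigma$ that lie on the three coordinate lines; there are at most $6d$. Consider the graph whose vertices are the pairs of pants and the adjacent components of their complement in $\Sigma$, and whose edges are the boundary circles of the pairs of pants. Its first Betti number is at most $\df(f)$. Every leaf contains a marked point. Otherwise its circle would be homologous in $(\C^*)^2$ to a sum of real ovals, each lying in a quadrant and hence null-homologous. The sum of $(\text{valence}-2)$ over the vertices is at most twice the first Betti number, so $N-6d\le2\df(f)$.
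\end{proof}

\subsection{Trinomials of large index}

Given a lattice triangle $a_0a_1a_2$ and $\zeta\in\C^2$, we set
\begin{equation}\label{Z}
Z(\zeta)=(Z_1,Z_2)=(\la a_1-a_0,\zeta\ra,\la a_2-a_0,\zeta\ra),\qquad Z_0=0.
\end{equation}

\begin{lemma}\label{large}
There exist absolute constants $R\ge10$, $\rho>0$ and $n_0$ with the following property. Assume that $a_0a_1a_2$ has index at least $n_0$, that $\cC_f$ is smooth, and that $\Omega=\{xe^\zeta\ |\ |Z(\zeta)|\le R\}$ has no real point, where $x\in(\C^*)^2$. Assume that for some $\lambda\in\C^*$,
$$\big|\lambda^{-1}e^{-\la a_0,\zeta\ra}f(xe^\zeta)-(1+e^{Z_1}+e^{Z_2})\big|\le\rho\quad\text{for }|Z|\le R.$$
Then $\Omega$ contains a defect. If $\zeta\mapsto e^\zeta$ is injective on $\{|Z|\le R\}$, this defect is of the first kind.
\end{lemma}

\begin{proof}
The curve $Y=\{1+e^{Z_1}+e^{Z_2}=0\}\subset\C^2$ is the universal abelian cover of a pair of pants. The theta graph onto which the pair of pants retracts lifts to a honeycomb, whose hexagons $H_u$ are indexed by the deck group $\Z^2$. The neighbours of $H_0$ correspond to the set $\mathcal N=\{\pm(1,0),\pm(0,1),\pm(1,1)\}$ of loops around the punctures. Compared with the planar honeycomb, the cyclic order of the edges is reversed at every second vertex. So adjacent hexagons have odd intersection number in $Y$, while the other pairs are disjoint.

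Let $\Lambda\subset\Z^2$ have rank at most one. In $Y/\Lambda$, the intersection number of $H_0$ and $H_u$ has the parity of $\#(\mathcal N\cap(u+\Lambda))$. If $\Lambda$ is not generated by an element of $\mathcal N$, this cardinality is one for some $u\in\mathcal N$: take $u$ on a supporting line of $\mathcal N$ parallel to $\Lambda$. A neighbourhood of $H_0\cup H_u$ in $Y/\Lambda$ then has positive genus. In the remaining case we may assume by symmetry that $\Lambda=\Z(0,1)$. Then $Z_1$ identifies $Y/\Lambda$ with $\C\setminus(i\pi+2i\pi\Z)$. The boundary circles of a pair of pants around two consecutive punctures represent $1$, $1$ and $2$ times the generator of $\Lambda$.

Choose $R$ so that all these subsurfaces lie in the image of $\{|Z|<R/2\}$. The map $Z$ identifies $(\C^*)^2$ with $\C^2/2i\pi L$, where $L\subset\Z^2$ is a sublattice with the same index as the triangle. Let $\Lambda$ be generated by the vectors of $L$ of length at most $R/\pi$. If $n_0>R^2$, it has rank at most one, and it belongs to a finite list. The set $\Omega$ is the image of $\{|Z|\le R\}$ in $\C^2/2i\pi\Lambda$. The subsurface found above persists under a small holomorphic perturbation of the equation, which gives $\rho$. Under the last hypothesis, $\Lambda=0$.
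\end{proof}

\subsection{Trinomials of small index}\label{s13}

Let $m_a(s)=\lambda_ae^{\la a,s\ra}$, where $\lambda_a>0$, $a\in\cA$ and $s\in\R^2$. The subdifferentials of $\max_a\log m_a$ subdivide $\Delta$. Let $\cT$ be a lattice triangulation refining this subdivision. We identify its triangles with their sets of vertices, and we say that $x\in(\C^*)^2$ lies over $(\log|x_1|,\log|x_2|)$.

For a triangle $\tau$ of $\cT$, let $U_\tau$ be the set where the ratios of the three functions $m_a$, $a\in\tau$, are at most $e^{10}$. Fix a small absolute constant $\rho_1>0$. We call $\tau$ \emph{isolated} if its index is less than $n_0$ and
$$\sum_{a\notin\tau}m_a\le\rho_1\min_{a\in\tau}m_a\quad\text{on }U_\tau.$$
We say that $f=\sum f_ax^a$ \emph{follows} the signs $\epsilon_a=\pm1$ on $\tau$ if
$$\sum_{a\in\tau}|f_a-\epsilon_a\lambda_a|e^{\la a,s\ra}+\sum_{a\notin\tau}|f_a|e^{\la a,s\ra}\le3\rho_1\min_{a\in\tau}m_a(s)\quad\text{on }U_\tau.$$
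The \emph{star} of an edge $vv'$ is the set of triangles containing $v$ or $v'$. Its \emph{apexes} are the vertices $a,b$ such that $vv'a$ and $vv'b$ are triangles of $\cT$.

\begin{lemma}\label{small}
Let $vv'$ be an edge joining two interior vertices, whose star consists of isolated triangles. Let signs be prescribed on a set $F\subset\cA$ which contains neither $v$ nor $v'$, and at most one apex. Then these signs can be extended to $\cA$ so that every smooth curve following them on the star has a defect of the third kind. Stars without a common triangle give defects lying in disjoint regions.
\end{lemma}

\begin{proof}
We first check that the usual patchworking description \cite{Vi} holds near the star. Over $U_\tau$, the curve is a small perturbation of the trinomial curve of $\tau$. The latter is a connected cover of a pair of pants, of degree less than $n_0$, so $\rho_1$ can be chosen independently of $\tau$.

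Let $e=uu'$ be an edge containing $v$ or $v'$, with apexes $q,q'$. The set
$$U_e=\{|\log(m_u/m_{u'})|\le1,\ \ m_q\le e^{-5}m_u,\ \ m_{q'}\le e^{-5}m_u\}$$
is a trapezoid whose two ends lie in $U_{uu'q}$ and $U_{uu'q'}$. The sum of the moduli of the terms of $f$ other than those of $u$ and $u'$, divided by $m_u$, is a convex function of $s$. It is at most $2e^{-5}$ at both ends, hence on $U_e$. Apply Rouch\'e's theorem on the complexifications of a family of transversal segments filling $U_e$. It shows that the curve over $U_e$ consists of annuli close to those of the binomial curve of $e$. The trinomial pieces are glued along these annuli, compatibly with conjugation.

On $U_\tau$ the three largest $m_a$ are those of $\tau$, and on $U_e$ the two largest are those of $e$. This gives the last assertion. It remains to find the cycles, and we distinguish three cases.

\emph{Some edge $e$ containing $v$ or $v'$ is not primitive.} Say it contains $v$ and has lattice length $l\ge2$. Choose $\epsilon_v$ so that the annuli over $U_e$ correspond to the roots of $X^l=-1$. Let $\beta$ be the core of the annulus of a nonreal root. The trinomial pieces are connected, so there is a loop $\alpha$ which goes once around $v$ and crosses this annulus and no other annulus over $U_e$. Then $\alpha\cdot(\beta+\bar\beta)$ is odd.

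\emph{These edges are primitive, and $vv'a$ or $vv'b$ has index $n>1$.} By Pick's formula, $n=2k+1$, where $k\ge1$ is the genus of the trinomial curve. Since $n$ is odd, the covering map is bijective on real points. There is one point above each puncture, so the compactified curve has a connected real locus. Thus $\beta\mapsto\beta+\bar\beta$ has rank $k$, and the intersection form provides $\alpha$.

\emph{Both $vv'a$ and $vv'b$ have index one.} Their two pieces form a sphere with four holes, labelled $va$, $v'a$, $vb$, $v'b$, which lie on its real circle. The annulus of $vv'$ has two real branches. On the side of $a$, the branch leading to the hole $va$ is the one on which the terms of $a$ and $v$ have opposite signs. The same holds for $b$. Write $a+b-2v=k(v'-v)$ with $k\in\Z$. The two branches so selected are different if and only if
\begin{equation}\label{twist}
\epsilon_a\epsilon_b(-\epsilon_v\epsilon_{v'})^k=-1.
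\end{equation}
We use the free apex to achieve this. Then $\{va,vb\}$ separates $\{v'a,v'b\}$ on the real circle. Let $\alpha$ go once around $v$ and $\beta$ once around $v'$. The loop $\alpha$ can meet $\beta\cup\bar\beta$ only inside the sphere. There it joins $va$ to $vb$, and $\beta\cup\bar\beta$ separates these two holes. So $\alpha\cdot(\beta+\bar\beta)$ is odd.
\end{proof}

\section{Convex geometry of the variances}\label{s2}

\subsection{Windows}

For $s\in\R^2$ and $a\in\cA$, set
$$\Phi(s)=\frac12\log\sum_a\sigma_a^2e^{2\la a,s\ra},\qquad w_s(a)=\sigma_ae^{\la a,s\ra-\Phi(s)},\qquad\ell_s(a)=-\log w_s(a).$$
Then $\sum_aw_s(a)^2=1$, and $s\mapsto p_s=\nabla\Phi(s)=\sum_aw_s(a)^2a$ maps $\R^2$ onto the interior of $\Delta$. Let $\Phi^*$ be the Legendre transform of $\Phi$. The function
$$E_s(p)=\Phi^*(p)+\Phi(s)-\la p,s\ra$$
is convex, continuous and nonnegative on $\Delta$. It vanishes at $p_s$, and $E_s\le\ell_s$ on $\cA$.

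For a height $h\ge1$, set $S_h(s)=\{E_s\le h\}$ and $D_h(s)=S_h(s)-S_h(s)$. By convexity,
\begin{equation}\label{homothety}
S_{kh}(s)-p_s\subset k\,(S_h(s)-p_s)\quad\text{for }k\ge1.
\end{equation}
Let $|\cdot|_s$ be the norm with unit ball $D_h(s)$ and $\|\cdot\|_s$ its dual norm. We write $B(s,r)=\{s+u\ |\ \|u\|_s\le r\}$.

\begin{lemma}\label{slow}
If $\|u\|_s\le h/4$, then $0\le\Phi(s+u)-\Phi(s)-\la p_s,u\ra\le h/4$ and
$$\tfrac34E_s-\tfrac h4\le E_{s+u}\le\tfrac54E_s+\tfrac h2,\qquad \ell_{s+u}\ge\tfrac34\ell_s-\tfrac h4.$$
Moreover, the norms at $s$ and $s+u$ differ by a factor at most $2$.
\end{lemma}

\begin{proof}
By (\ref{homothety}), $|\la p-p_s,u\ra|\le(h+E_s(p))/4$ on $\Delta$. The quantity $\Phi(s+u)-\Phi(s)-\la p_s,u\ra$ is the maximum of $\la p-p_s,u\ra-E_s(p)$, so it lies in $[0,h/4]$. Both $E_{s+u}-E_s$ and $\ell_{s+u}-\ell_s$ equal this quantity minus $\la\,\cdot-p_s,u\ra$, which gives the inequalities. They imply $S_h(s)\subset S_{2h}(s+u)$ and $S_h(s+u)\subset S_{2h}(s)$, and we conclude with (\ref{homothety}).
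\end{proof}

\begin{definition}
A system of windows of height $h$ is a maximal family of points $s_j$ such that the balls $B(s_j,h/100)$ are disjoint. We set
$$B_j=B(s_j,h/20),\quad B_j^+=B(s_j,h/10),\quad V_j=|S_h(s_j)|,\quad\bar w_j(a)=\sup_{s\in B_j^+}w_s(a),$$
and we write $p_j,S_j,D_j,|\cdot|_j,\|\cdot\|_j$ for the objects attached to $s_j$.
\end{definition}

By maximality and Lemma \ref{slow}, the balls $B_j$ cover $\R^2$. So the sets $\nabla\Phi(B_j)$ cover the interior of $\Delta$, and the same lemma shows that $\nabla\Phi(B_j)\subset S_j$.

Let $q_j$ be the centroid of $S_j$. In the plane, $q_j-S_j\subset2(S_j-q_j)$, hence $q_j+D_j/3\subset S_j$. We call $P_j=q_j+D_j/6$ the \emph{core} of the window.

\begin{lemma}\label{packing}
If $P_j$ meets $S_h(s)$, then $\|s-s_j\|_j\le12h$ and $D_j\subset14D_h(s)$. For every set $J$ of windows,
$$\sum_{j\in J}V_j\le K\Big|\bigcup_{j\in J}P_j\Big|\le K\Big|\bigcup_{j\in J}S_j\Big|.$$
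In particular, $\sum_jV_j\le Kd^2$.
\end{lemma}

\begin{proof}
Let $p\in P_j\cap S_h(s)$ and $u=s-s_j$. The function $E_{s_j}-E_s$ is affine with gradient $u$. For $v\in D_j/6$ we have $p+v\in S_j$, so
$$\la v,u\ra\le E_{s_j}(p+v)+E_s(p)\le2h.$$
Thus $\|u\|_j\le12h$. It follows that $E_s\le14h$ on $S_j$, and (\ref{homothety}) gives the inclusion.

Consequently, windows whose cores contain a given point have comparable norms, and their centers are within $12h$ of one another. The balls $B(s_j,h/100)$ being disjoint, there are at most $K$ such windows. Finally, $|P_j|\ge V_j/36$.
\end{proof}

\subsection{Windows seeing two given monomials}

A single monomial can be significant in all the windows. The next lemma says that two monomials cannot be, unless the windows are large.

\begin{lemma}\label{pair}
Let $a\ne b$ be in $\cA$, $d\ge2$ and $W\ge d$. Let $J$ be the set of windows such that $V_j\le W$, $\ell_{s_j}(a)\le10h$ and $\ell_{s_j}(b)\le10h$. Then
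$$\sum_{j\in J}V_j\le KW\sqrt d\,\log d.$$
\end{lemma}

\begin{proof}
Take $a$ as the origin of the plane of exponents, and use orthonormal coordinates with first axis along $b-a$. The function $\ell_s(a)-\ell_s(b)$ is affine in $s$ with gradient $b-a$. So the first coordinates of the $s_j$, $j\in J$, lie in an interval of length $20h$.

If $s,s'$ are two such centers, then $E_{s'}(p)-E_s(p)=\ell_{s'}(a)-\ell_s(a)+\la p,s-s'\ra$. Hence, for $p\in S_h(s)$,
\begin{equation}\label{mono}
0\le E_{s'}(p)\le\la p,s-s'\ra+11h.
\end{equation}
Fix $r\ge1$. Consider the couples $(p,s)$, where $s$ is the center of a window of $J$, $p\in S_h(s)$ and $r\le p_2\le2r$. In this proof the subscripts $1,2$ denote coordinates. Set $t=p_1/p_2$, so that $|t|\le2d/r$. For two couples, applying (\ref{mono}) in both orders gives
$$(t-t')(s_1-s_1')\ge-22h/r,\qquad E_{s'}(p)\le2r\,|t-t'|\,|s_1-s_1'|+33h.$$

Divide the $(t,s_1)$-plane into cells of sides $\sqrt d/r$ and $25h/\sqrt d$. By the first inequality, each antidiagonal of this grid has at most two occupied cells. So at most $K\sqrt d$ cells are occupied. By the second inequality, the points $p$ coming from one cell lie in a single set $S_{83h}(s')$, whose area is at most $KW$.

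We sum over the dyadic values of $r$ and the two signs of $p_2$, and add the area of the part of $\Delta$ where $|p_2|\le1$. This gives $|\bigcup_JS_j|\le KW\sqrt d\log d$, and Lemma \ref{packing} applies.
\end{proof}

\section{Defects of random curves}\label{s3}

In this section a set $F\subset\cA$ with $\#F\le d^{1/3}$ is \emph{frozen}, meaning that $\xi_a=\pm1$ is given for $a\in F$. The other monomials are \emph{free}, and $\xi$ denotes the standard Gaussian vector of their coefficients. A window is \emph{admissible} if at most one frozen monomial satisfies $\bar w_j(a)>d^{-3}$. The other frozen monomials are called \emph{negligible} in this window.

We use parameters chosen in the following order: $\eta_0$ small, any $\eta\in(0,\eta_0]$, $\delta$ small, $G$ large and the height $h$ large. Then $d$ is assumed large. The constants $c,C$ may depend on these parameters, whereas $K$ does not. None of them depends on $\sigma$, $F$ or $d$.

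\begin{proposition}\label{conc}
Let $J$ be a set of admissible windows and $\kappa>0$. Assume that
$$\sum_{j\notin J}V_j\le\eta_0d^2\qquad\text{and}\qquad\sum_{j\in J}V_j\bar w_j(a)\le\kappa\quad\text{for every free }a.$$
Then the probability that $\cC_f$ is smooth with $\df(f)\le cd^2$ is at most $Ce^{-cd^2/\kappa}$.
\end{proposition}

The proof rests on the following notion.

\begin{definition}
A site consists of a region $\Omega\subset(\C^*)^2$, a vector $\xi^0$ of free coefficients and a seminorm $N$ on the space of free coefficients, such that:
\begin{enumerate}
\item if $N(\xi-\xi^0)\le2$ and $\cC_f$ is smooth, then $\Omega$ contains a defect;
\item $\PP(N(\xi-\xi^0)\le1)\ge c$.
\end{enumerate}
Sites are called disjoint when their regions are.
\end{definition}

\subsection{Thick and thin windows}

Call a window \emph{curved} if $|\nabla\Phi(B_j)|\ge\eta V_j$. By Lemma \ref{packing},
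\begin{equation}\label{flat}
\sum_{j\text{ not curved}}|\nabla\Phi(B_j)|\le K\eta d^2.
\end{equation}
Fix a curved admissible window. For $s\in B_j^+$ and $\|u\|_j\le h/10$, Lemma \ref{slow} gives $\sum_aw_s(a)^2e^{2\la a-p_j,u\ra}\le e^{h/2}$. By Auerbach's lemma, there are four vectors $u$ of norm $h/10$ such that each $v$ satisfies $\la v,u\ra\ge h|v|_j/20$ for one of them. Therefore
\begin{equation}\label{tail}
\sum_{|a-p_j|_j\ge T}w_s(a)^2\le4e^{-Th/12}\qquad\text{for }T\ge30,\ s\in B_j^+.
\end{equation}

Divide the non-negligible monomials with $|a-p_j|_j<30$ into at most $K\delta^{-2}$ classes of $|\cdot|_j$-diameter at most $\delta$. The frozen one, if there is any, forms a class by itself. A class $Q$ is \emph{active} if $\sum_{a\in Q}w_{s_j}(a)^2\ge e^{-10h}$. Choose a representative in each active class.

All these monomials satisfy $\bar w_j(a)\le e^{3h}w_{s_j}(a)$. Together with (\ref{tail}), this shows that for $h$ large, $\nabla\Phi(B_j)$ lies within $2\delta$ of the convex hull of the representatives. For $\delta$ small, this hull thus has area at least $\eta V_j/2$. So the largest index $n_j$ of a triangle of representatives satisfies
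\begin{equation}\label{index}
\eta V_j/K\le n_j\le KV_j.
\end{equation}
We call the window \emph{thick} if $n_j\ge n_0$, and \emph{thin} otherwise. We may and do assume that $n_0\ge1000R^2$.

\subsection{Sites in thick windows}

\begin{lemma}\label{thick}
A thick window carries at least $cV_j$ disjoint sites lying over $B(s_j,h/100)$. Their seminorms satisfy
$$\sum N(y)^2\le CV_j\sum_ay_a^2\bar w_j(a).$$
If $V_j\ge d^{12/11}$, the sites can be chosen so that their defects are of the first kind and lie in the set where
$$\big|\log|x_1|-(s_j)_1\big|<1/2,\qquad|\arg x_1-\pi/2|<\pi/4.$$
\end{lemma}

\begin{proof}
Let $a_0,a_1,a_2$ be representatives spanning a triangle of index $n_j$, let $Q_0,Q_1,Q_2$ be their classes, and define $Z$ by (\ref{Z}). By (\ref{index}), the real and imaginary parts of $\zeta$ have $\|\cdot\|_j$-norm at most $K|Z(\zeta)|/\eta$. So for $h$ large the regions
$$\Omega_\theta=\{e^{s_j+i\theta+\zeta}\ |\ |Z(\zeta)|\le3R\},\qquad\theta\in(\R/2\pi\Z)^2,$$
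lie over $B(s_j,h/100)$. The set of $\theta$ for which $\Omega_\theta$ meets a given $\Omega_{\theta'}$, or a given real quadrant, has area at most $36\pi R^2/n_j$. We can therefore select at least $n_j/K$ disjoint regions without real points.

If $V_j\ge d^{12/11}$, then $|\zeta|\le Kd/n_j=o(1)$ on these regions. We then select only values of $\theta$ with $|\theta_1-\pi/2|\le\pi/6$, and the last assertion of Lemma \ref{large} will apply.

\emph{The seminorms.} For a vector $y$ of coefficients, set
$$F_y(\zeta)=\sum_ay_aw_{s_j}(a)e^{i\la a,\theta\ra}e^{\la a-a_0,\zeta\ra},\qquad N_\theta(y)=\sup_{|Z|\le2R}|F_y|.$$
For $|Z|\le3R$, the term of $a$ has modulus at most $C|y_a|w_s(a)$, where $s=s_j+\operatorname{Re}\zeta$. We bound $N_\theta(y)^2$ by a constant times the mean of $|F_y|^2$ on $\{|Z|\le3R\}$. This ball covers $\Omega_\theta$ at most $K$ times, because the periods lie in $2i\pi\Z^2$ in the coordinates $Z$. Summing over the selected $\theta$ and using Parseval's formula on each torus $|x|=e^s$, we get
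$$\sum_\theta N_\theta(y)^2\le Cn_j\sum_ay_a^2\bar w_j(a)^2\le CV_j\sum_ay_a^2\bar w_j(a).$$

\emph{The barrier.} Suppose that $Q_k$ is free, and let $M=\sum_{a\in Q_k}w_{s_j}(a)^2$. One of the two vectors $(w_{s_j}(a)\cos\la a,\theta\ra)_{a\in Q_k}$ and $(w_{s_j}(a)\sin\la a,\theta\ra)_{a\in Q_k}$ satisfies $|F_y(0)|\ge M/2$. After normalization we get a vector $y^k$ supported on $Q_k$ such that $\omega_k=F_{y^k}(0)$ has modulus one, $\|y^k\|_2\le2e^{5h}$ and $\sum_a|y^k_a|w_{s_j}(a)\le2$. For $\delta$ small,
$$|F_{y^k}-\omega_ke^{Z_k}|\le\rho/12\quad\text{for }|Z|\le2R.$$

If some $a_k$ is frozen, let $\lambda=w_{s_j}(a_k)\ge e^{-5h}$. Its term is then exactly $\lambda\omega_ke^{Z_k}$ with $|\omega_k|=1$. Otherwise, let $\lambda$ be a constant so large that the non-negligible frozen term is at most $\lambda\rho/4$. The negligible terms add up to $O(1/d)$.

Set $\xi^0=\lambda\sum y^k$, the sum being over the free classes among the three, and $N=8N_\theta/(\lambda\rho)$. If $N(\xi-\xi^0)\le2$, the sum of $F_\xi$ and the frozen terms is within $\lambda\rho$ of $\lambda(\omega_0+\omega_1e^{Z_1}+\omega_2e^{Z_2})$ for $|Z|\le2R$. An imaginary translation of $Z$ of length at most $R$ makes the three phases equal, and Lemma \ref{large} gives a defect.

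\emph{The probability.} By the mean value inequality, with probability at least $1/2$ we have $|F_\xi|\le C$ for $|Z|\le5R/2$. By Montel's theorem, the holomorphic functions with this bound are covered by a bounded number of balls of radius $\lambda\rho/8$ for the supremum norm on $\{|Z|\le2R\}$. One of these balls has probability at least $c$. By Anderson's inequality, $\PP(N(\xi)\le1)\ge c$. Translating a symmetric set by $\xi^0$ multiplies its Gaussian measure by at least $\exp(-\|\xi^0\|_2^2/2)$, and $\|\xi^0\|_2\le C$.
\end{proof}

\subsection{Sites in thin windows}

\begin{lemma}\label{thin}
Let $J$ be a set of admissible windows with $\sum_{j\notin J}V_j\le\eta_0d^2$. Assume that the sum of $V_j$ over the thick windows of $J$ is at most $\eta_0d^2$. Then there are at least $cd^2$ disjoint sites, whose seminorms satisfy
$$\sum N(y)^2\le C\sum_{j\in J}V_j\sum_ay_a^2\bar w_j(a).$$
\end{lemma}

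\begin{proof}
\emph{Step 1: structure of a thin window.} By (\ref{index}), $1/K\le V_j\le K/\eta$. A nonzero lattice vector has nonzero determinant with some difference of representatives, so its $|\cdot|_j$-norm is at least $\eta/K$. For $\delta$ small the classes are thus single points. The active ones form a set $A_j$, not contained in a line, all of whose triangles have index less than $n_0$. By Pick's formula, $\#A_j\le K$.

There are at most $KT^2/\eta^2$ monomials with $|a-p_j|_j\le T$, for $T\ge1$. So (\ref{tail}) and the definition of active classes give, for $h$ large,
\begin{equation}\label{l1}
\sum_{a\notin A_j}\bar w_j(a)\le e^{-h}.
\end{equation}

\emph{Step 2: breaking the ties.} We take $\lambda_a=r_a\sigma_a$ in \S\ref{s13}, with $r_a=1$ on $F$ and $r_a\in[e^{-G},1]$ elsewhere. Four points of $A_j$ which are not on a line satisfy one affine relation $\sum k_aa=0$, $\sum k_a=0$, with coprime integer coefficients. Call the window \emph{resolved} if $|\sum k_a\log\lambda_a|\ge\sqrt G$ for all these relations.

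Each relation involves at least three points, hence a free one. If the free $\log r_a$ are chosen independently and uniformly in $[-G,0]$, a given thin window is unresolved with probability at most $K/\sqrt G$. For $G$ large we can therefore fix the $r_a$ so that the sum of $V_j$ over the unresolved thin windows is at most $\eta_0d^2$.

Let $\Psi=\max_a\log m_a$, and let $j$ be thin and resolved. By (\ref{l1}), on $B_j^+$ this maximum is attained only on $A_j$, and $0\le\Phi-\Psi\le G+K$. Suppose that three non-collinear monomials, forming a triangle $\tau$, attain it at a point $t\in B(s_j,h/15)$. Then every other $a\in A_j$ satisfies $\log m_a(t)\le\Psi(t)-\sqrt G/n_0$, and its barycentric coordinates with respect to $\tau$ are at most $n_0$ in modulus. The set $U_\tau$ has $\|\cdot\|_j$-diameter at most $K/\eta$, so it lies in $B_j^+$. With (\ref{l1}), we see that $\tau$ is an isolated triangle of $\cT$, provided $G$ and then $h$ are large. We say that $\tau$ is \emph{attached} to $j$.

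\emph{Step 3: most of $\Delta$ is covered by attached triangles.} Let $p=\nabla\Phi(s)$ with $s\in B_j$ and $j$ as above. Assume that $p$ is at $|\cdot|_j$-distance at least $\eta$ from all the segments joining two points of $A_j$. This excludes an area at most $K\eta V_j$. Let $t$ minimize
$$\Psi(t)-\la p,t\ra+\tfrac\eta2\|t-s\|_j$$
on $B_j^+$. Since $s$ minimizes $\Phi-\la p,\cdot\,\ra$, we have $\|t-s\|_j\le2(G+K)/\eta\le h/60$. So $t\in B(s_j,h/15)$, and $p$ is within $\eta/2$ of the subdifferential $\partial\Psi(t)$. This subdifferential is the convex hull of a subset of $A_j$. By the assumption on $p$, it is two-dimensional and contains $p$. Thus $p$ lies in a triangle attached to $j$.

With (\ref{flat}) and the hypotheses, the triangles attached to windows of $J$ cover $\Delta$ up to an area $K\eta_0d^2$.

\emph{Step 4: counting stars.} Let $n$ be the number of vertices of $\cT$. Attached triangles have index less than $n_0$, so $n\ge d^2/(4n_0)$ if $\eta_0$ is small. Call a vertex bad if it is frozen, lies on $\partial\Delta$, has valence more than $100$, or belongs to a triangle which is not attached to a window of $J$. There are at most $6n/100+K\eta_0d^2+4d$ bad vertices. We fix $\eta_0$ so that this is at most $n/10$ for $d$ large.

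The triangulation has at least $3n-3d-3$ edges. By planarity, at most $3n/10$ of them join two bad vertices, and at most $2n$ have exactly one bad end. So at least $n/2$ edges have no bad end.

Among these edges, at most $Kd$ have two given apexes $a,b$ and both adjacent triangles of index one. Indeed, $a+b-2v=k(v'-v)$ with $|k|\le Kd$, and $\det(a-b,a+b-2v)=\pm2k$. So $v$ lies on one of $Kd$ lines parallel to $ab$. Each of these lines carries at most one common neighbour of $a$ and $b$, since edges do not cross.

We discard these edges when $a,b\in F$, which removes $O(d^{5/3})$ of them. The conclusion of Lemma \ref{small} holds for all the remaining edges, since its hypothesis on the apexes is used only when both triangles have index one. The valences being bounded, we can select $cd^2$ of them whose stars have no common triangle.

\emph{Step 5: the sites.} For each selected star, take the signs given by Lemma \ref{small} and a set $J'\subset J$ of at most $200$ windows to which its triangles are attached. Put $\xi^0_a=\epsilon_ar_a$ for the free $a\in\bigcup_{J'}A_j$, and $\xi^0_a=0$ for the other free monomials. Set
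$$N(y)=Ke^G\sum_{j\in J'}\sum_a|y_a|\bar w_j(a).$$
On $U_\tau$ we have $\min_{a\in\tau}m_a\ge e^{\Phi-G}/K$. So if the constant in $N$ is large enough, $N(\xi-\xi^0)\le2$ implies that $f$ follows the signs on the star.

By (\ref{l1}) and Markov's inequality, for $h$ large the monomials outside $\bigcup_{J'}A_j$ contribute at most $1/2$ to $N(\xi-\xi^0)$ with probability at least $1/2$. There are at most $K$ other monomials, and they do so with probability at least $c$, independently. So we have a site.

By the Cauchy--Schwarz inequality, $N(y)^2\le C\sum_{j\in J'}\sum_ay_a^2\bar w_j(a)$. Each window is used by at most $K$ sites and has $V_j\ge1/K$, whence the stated bound.
\end{proof}

\subsection{Concentration}

\begin{proof}[Proof of Proposition \ref{conc}]
By Lemma \ref{thick} or Lemma \ref{thin}, there are $M\ge cd^2$ disjoint sites $(\Omega_i,\xi_i^0,N_i)$ with $\sum_iN_i(y)^2\le C\kappa\|y\|_2^2$. Each event $N_i(\xi-\xi_i^0)\le1$ has probability at least some constant $c_0$. So the set $\mathcal G$ where at least $c_0M/2$ of these events occur has probability at least $c_0/2$.

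Let $r^2=c_0M/(4C\kappa)$. If $\|y\|_2\le r$, then $N_i(y)>1$ for at most $c_0M/4$ indices. Hence every smooth curve whose coefficient vector is within $r$ of $\mathcal G$ has at least $c_0M/4$ disjoint defects. By Lemma \ref{count}, its deficiency exceeds $cd^2$. The Gaussian concentration inequality
$$\PP(\operatorname{dist}(\xi,\mathcal G)\ge r)\le\PP(\mathcal G)^{-1}e^{-r^2/4}$$
ends the proof.
\end{proof}

\section{Proof of the theorems}\label{s4}

In Theorem \ref{main} we may assume that $d$ is large. Set $\gamma=1/11$, and take a system of windows of height $h$ for $\sigma$, with no frozen monomial. Let $J_0$ be the set of curved windows with $V_j\ge d^{1+\gamma}$. The absolute constant $\eta$ is fixed in \S\ref{s42}.

\subsection{Proof of Theorem \ref{main} when $\sum_{j\in J_0}V_j\ge\eta d^2$}

Let $\mathcal E$ be the set of integers obtained by rounding the first coordinates of the $s_j$, $j\in J_0$. By Lemma \ref{packing}, $\#\mathcal E\le Kd^{1-\gamma}$. Let $\chi:\C\to[0,1]$ be smooth, with compact support in $\{|\log|z||<2,\ \operatorname{Im}z>0\}$, and equal to one on
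$$\Pi=\{|\log|z||<1,\ |\arg z-\pi/2|<\pi/4\}.$$
Let $\mathcal R_f(x_1)$ be the resultant of $f$ and $\partial f/\partial x_2$ with respect to $x_2$. Almost surely, its $d(d-1)$ roots are the images of the ramification points of the projection $x_1$ on the affine curve, and this projection is proper. Set
$$Y=\sum_{k\in\mathcal E}\ \sum_{\mathcal R_f(z)=0}\chi(e^{-k}z)=\frac1{2\pi}\sum_{k\in\mathcal E}\int_\C\log|\mathcal R_f(e^kz)|\,\nabla^2\chi(z)\,dA(z),$$
where $\nabla^2$ is the Laplacian and $dA$ the Lebesgue measure.

Each real component which avoids the line at infinity contains two real ramification points. Each nonreal ramification point contributes at most $4$ to $Y$. Thus
\begin{equation}\label{Y}
Y\le4\big(d(d-1)-2(b_0(\R\cC_f)-d)\big)\le8\df(f)+16d.
\end{equation}
By the Riemann--Hurwitz formula, the number of ramification points above the topological disc $e^k\Pi$ is at least the genus of the part of the curve above it. The windows of $J_0$ are thick by (\ref{index}), so the last assertion of Lemma \ref{thick} gives $\EE Y\ge cd^2$.

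We now use the inequality of Carbery and Wright \cite[Theorem 8]{CW}: if $P\ne0$ is a real polynomial of degree at most $m$ in a Gaussian vector and $X=|P|^{1/m}$, then $\PP(X\le t\,\EE X)\le Kt$ for all $t>0$. Together with Markov's inequality, it bounds by $K$ the norm of $\log X-\EE\log X$ in the Orlicz space of the function $e^{|t|}-1$.

Apply this to $P=|\mathcal R_f(z)|^2$, which has degree at most $4d$ in $\xi$. By the triangle inequality, the Orlicz norm of $Y-\EE Y$ is at most $Kd\,\#\mathcal E\le Kd^{2-\gamma}$. Hence $\PP(Y\le\EE Y/2)\le2e^{-cd^\gamma}$, and (\ref{Y}) gives the result. \qed

\subsection{Proof of Theorem \ref{main} in the remaining case}\label{s42}

Assume that $\sum_{J_0}V_j<\eta d^2$. Take a second system of windows for $\sigma$, of height $H=d^\gamma$, which we call coarse. Denote their centers by $t_i$, and set
$$W_i=|S_H(t_i)|,\qquad\cA_i=\{a\in\cA\ |\ \ell_{t_i}(a)\le10H\},\qquad I=\{i\ |\ W_i\le10^4d^{1+3\gamma}\}.$$

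\emph{Step 1: large coarse windows.} Let $i\notin I$. Let $p=\nabla\Phi(s)$ be in the core of this coarse window, and choose a window $j$ of height $h$ with $s\in B_j$. Lemmas \ref{slow} and \ref{packing} and (\ref{homothety}) give
$$D_H(t_i)\subset14D_H(s)\subset28HD_j.$$
Since $|D_j|\le9V_j$, we get $V_j\ge d^{1+\gamma}$. So $j$ belongs to $J_0$ or is not curved. By (\ref{flat}) and Lemma \ref{packing},
\begin{equation}\label{notI}
\sum_{i\notin I}W_i\le K\eta d^2.
\end{equation}

\emph{Step 2: the monomials to be frozen.} Let $\kappa(a)$ be the sum of $W_i$ over the $i\in I$ such that $a\in\cA_i$. Define $\kappa(a,b)$ in the same way, requiring $a,b\in\cA_i$. By Lemma \ref{pair}, $\kappa(a,b)\le Kd^{3/2+3\gamma}\log d$ for $a\ne b$.

Let $F=\{a\ |\ \kappa(a)\ge d^{2-\gamma}\}$. Applying inclusion-exclusion to any $k$ elements of $F$ gives
$$kd^{2-\gamma}-Kk^2d^{3/2+3\gamma}\log d\le\sum_iW_i\le K_0d^2,$$
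with $K_0$ absolute. Since $5\gamma<1/2$, this fails for $k=\lceil2K_0d^\gamma\rceil$ and $d$ large. Hence $\#F\le Kd^\gamma$. Moreover, the sum of $W_i$ over the $i\in I$ with $\#(\cA_i\cap F)\ge2$ is at most $Kd^{3/2+5\gamma}\log d=o(d^2)$. Let $I'$ be the set of the other indices in $I$.

\emph{Step 3: conditioning.} Outside an event of probability at most $Kd^\gamma e^{-H}$, we have $e^{-H}\le|\xi_a|\le e^H$ for all $a\in F$. Condition on such values, and replace $\sigma_a$ by $|\xi_a|\sigma_a$ for $a\in F$. We are now in the setting of Section \ref{s3}. The functions $\Phi$ and $\Phi^*$ have changed by at most $H$, and the functions $E_s$ and $\ell_s$ by at most $2H$.

Take a system of windows $s_j$ of height $h$ for the new variances. Assign each $j$ to a coarse window $i$ whose ball of radius $H/20$ contains $s_j$. By Lemma \ref{slow}, the new set $S_j$ lies in the old set $S_{5H}(t_i)$. By Lemma \ref{packing}, the sum of $V_j$ over the windows assigned to $i$ is therefore at most $KW_i$.

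If $a\notin\cA_i$, Lemma \ref{slow} shows that the old value of $\ell_{s_j}(a)$ is at least $7H$. The new one is at least $5H$, and Lemma \ref{slow} again gives $\bar w_j(a)\le e^{-H}\le d^{-3}$.

Let $J$ be the set of windows assigned to $I'$. They are admissible. By (\ref{notI}) and Step 2, $\sum_{j\notin J}V_j\le K\eta d^2+o(d^2)$, and we fix $\eta$ so that this is at most $\eta_0d^2$. Every free monomial satisfies
$$\sum_{j\in J}V_j\bar w_j(a)\le K\kappa(a)+Kd^2e^{-H}\le Kd^{2-\gamma}.$$
By Proposition \ref{conc}, the conditional probability of $\mathcal M_d^\varepsilon$ is at most $Ce^{-cd^\gamma}$ for some absolute $\varepsilon>0$. \qed

\subsection{Proof of Theorem \ref{example}}

We use Haas' theorem \cite{Haas} in the following form, see \cite{BBR} and \cite[\S7]{RS}. Given signs on the vertices of a convex triangulation of $\Delta$ by triangles of index one, call an interior edge \emph{twisted} if it satisfies (\ref{twist}). The patchworked curve is maximal if and only if no edge joining two interior vertices is twisted and every interior vertex lies on an even number of twisted edges.

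Let $\nu(i,j)=Mj^2+2(-1)^jdi+i^2$, with $M$ large. This function defines a triangulation of $\Delta$ by triangles of index one. The horizontal edges of an odd row are joined to the left ends of the two adjacent rows. Those of an even row are joined to their right ends. So an interior vertex $v$ has four neighbours: two on its row, and the two apexes $a,b\in\partial\Delta$ common to all the edges of this row.

The midpoint of $a$ and $b$ is an end of the row, so $k$ is even in (\ref{twist}). The horizontal edges of the row are thus twisted if and only if $\epsilon_a\ne\epsilon_b$. The edges $va$ and $vb$ are both twisted if the horizontal neighbours of $v$ have opposite signs, and neither is twisted otherwise.

The curve is therefore maximal as soon as $\epsilon_a=\epsilon_b$ for each of the $d-2$ rows containing interior vertices. These conditions are independent, so random signs satisfy them with probability $2^{2-d}$.

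Take $\sigma_a=t^{\nu(a)}$. For almost every $\xi$, Viro's theorem shows that for $t$ small enough, $\R\cC_f$ is the patchwork defined by the signs of the $\xi_a$. By Fatou's lemma, $\mu_\sigma(\mathcal M_d^0)\ge2^{-d}$ for $t$ small. \qed

\section{Final remarks}\label{s5}

\subsection{The rate}

By Theorems \ref{main} and \ref{example}, $\sup_\sigma\mu_\sigma(\mathcal M_d^0)$ lies between $2^{-d}$ and $C\exp(-cd^{1/11})$. We expect the true decay to be exponential in $d$, but we have not proved it. The loss comes from very large windows and from the monomials shared by many windows. When the parameter $\kappa$ of Proposition \ref{conc} is $O(d)$ with nothing frozen, that proposition does give an exponential bound.

\subsection{The hypotheses}

Independence cannot simply be dropped. A centered Gaussian measure concentrated near the line spanned by the equation of a maximal curve gives maximal curves with probability close to one. On the other hand, we do not know whether Theorem \ref{main} holds for coefficients with fixed moduli and random signs. This would extend it to all independent symmetric laws.

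It would also be interesting to find the largest possible value of $\EE\,b_0/g$ as $d$ grows, about which our very small $\varepsilon$ says little. Finally, the windows and the barriers make sense in any dimension, while Lemmas \ref{count} and \ref{small} are specific to curves. Does Theorem \ref{main} hold for the total Betti number of real hypersurfaces?

\end{document}
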